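\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Var}{{\sf Var}}

\begin{document}

\title{Non-Adaptive Quantum Phase Estimation at the Shannon and Heisenberg Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many Hadamard tests are needed to learn $m$ binary digits of an eigenphase when all tests are chosen in advance. At any fixed confidence the answer is $\kappa m+O(\sqrt m)$, where $\kappa=\ln2/(1-\ln2)\approx2.259$ for ideal tests, and $\kappa$ is given in closed form for every visibility. A layered policy based on Chinese remainder coding comes arbitrarily close to this constant, uses the unitary $O(2^m)$ times, and is decoded in $O(m\log m)$ steps. This removes the factor $\log^*m$ from the fast algorithm of Svore, Hastings and Freedman. With more protection on the leading digits, the policy attains Heisenberg scaling of the root-mean-square error with $O(m)$ tests. Robust phase estimation uses $\Theta(m^2)$ tests for this task, and we show that so must any non-adaptive policy that uses only power-of-two multiples. A deterministic variant keeps the $O(m)$ bound under unknown preparation and measurement errors.
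\end{abstract}

\section{Introduction}

Consider an experimenter who holds an eigenvector of a unitary $U$, with eigenvalue $e^{2\pi i\theta}$, and wants the first $m$ binary digits of $\theta$. The available measurement is the Hadamard test. The experimenter picks a positive integer $t$ and an offset $\beta$, applies a controlled $U^t$, and observes a random sign with mean $\cos2\pi(t\theta+\beta)$. We ask: if every test is fixed before any outcome is seen, how many tests are needed, and can their outcomes be decoded quickly? This measurement underlies Kitaev's phase estimation~\cite{kitaev}, multipass interferometry~\cite{higgins}, and gate calibration~\cite{kly}. Two costs matter. One is the number $N$ of tests, which in order finding is the number of controlled modular multiplications. The other is the total number $T$ of uses of $U$. An error of order $1/T$ is called Heisenberg scaling.

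Policies for choosing the tests are either adaptive or non-adaptive. An adaptive policy can use the digits already found to set the next offset, and $m+O(1)$ ideal tests then suffice at fixed confidence~\cite{berg}. A non-adaptive policy needs no feedback from the readout to the controls, and its tests can be distributed over separate devices.

Earlier work on the non-adaptive problem has used two error criteria. The first is a fixed probability of failure. Here Kitaev's policy uses $O(m\log m)$ tests. Svore, Hastings and Freedman~\cite{shf} showed that $O(m)$ random tests suffice with decoding time exponential in $m$, and that $O(m\log^*m)$ tests suffice with decoding time $O(m\log m)$. Their lower bound is the counting bound of about $m$ tests, and they remarked that an entropic argument would probably improve its constant. Random multiples with a search over an exponentially large grid have also been analyzed for amplitude estimation~\cite{erle}.

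The second criterion, standard in metrology, is the root-mean-square error (RMSE). It is more demanding, because an RMSE of $2^{-m}$ allows a gross error only with probability $O(4^{-m})$. The policy of Higgins \emph{et al.}~\cite{higgins}, developed in~\cite{kly,bg} and known as robust phase estimation, repeats the test with $t=2^j$ a number of times proportional to $m-j$. It has $T=O(2^m)$ but $N=\Theta(m^2)$.

Our main result is a policy for which $N$ and $T$ have optimal order at the same time, under either criterion, with decoding time $O(m\log m)$. Under the first criterion we find the exact leading constant of $N$, and the policy approaches it. For ideal tests, giving up feedback costs a factor of $\ln2/(1-\ln2)$.

We treat a list of tests as a channel code that protects the leading digits more strongly than the trailing ones. Chung \emph{et al.}~\cite{chung} use such codes in place of repetition for the noisy 20 questions problem, where a query is an arbitrary set and every codebook is available. Here each code symbol must have the form $t\theta+\beta$ modulo one, so the code has to be built from arithmetic. We use concatenation~\cite{forney} with the Chinese remainder codes of~\cite{mandelbaum,grs}. Residues have been used before for phase unwrapping~\cite{xia} and amplitude estimation~\cite{qoprime}, and a repeated reduction to small primes appears in~\cite{aikps}.

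Section~\ref{sec:problem} sets up the model. Section~\ref{sec:review} reviews the repetition policy and the random policy. It shows that the former cannot avoid $\Omega(m^2)$ tests (Proposition~\ref{prop:dyadic}) and that the latter has the optimal constant (Theorem~\ref{thm:limit}). Section~\ref{sec:new} builds the layered policy (Theorem~\ref{thm:main} and Corollary~\ref{cor:rmse}) and its deterministic version (Theorem~\ref{thm:robust}). Section~\ref{sec:compare} compares the policies, and Section~\ref{sec:future} lists open questions. Results are discussed where they are stated, and the proofs are in the Appendices.

\subsection{Notations}
We write $\T=\mathbb R/\mathbb Z$. For $x\in\T$, $\langle x\rangle$ is its representative in $[-1/2,1/2)$ and $\|x\|=|\langle x\rangle|$. The symbols $\ln$ and $\log$ denote natural and binary logarithms. Constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on the noise level and on any parameter declared fixed, but never on $\theta$.

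\section{Problem Statement: Phase Estimation from Hadamard Tests}\label{sec:problem}

\subsection{Non-Adaptive Policies and the Associated Channel}
A \emph{test} consists of a \emph{multiple} $t\in\{1,2,\dots\}$ and an \emph{offset} $\beta\in\T$. Its outcome $Y\in\{\pm1\}$ has law $W(\cdot\,|\,t\theta+\beta)$, where
\begin{equation}\label{eq:W}
W(y|x)=\tfrac12\,(1+yv\cos2\pi x).
\end{equation}
The visibility $v\in(0,1]$ is fixed and known, and $v=1$ is the ideal test. Given $\theta$ and the tests, the outcomes are independent. Section~\ref{sec:robust} treats unknown noise.

A \emph{policy} is a list of $N$ tests together with a decoder that maps the outcomes to an estimate $\hat\theta\in\T$. As in~\cite{shf}, the list may be random, but it is drawn before any test is made. To \emph{run a policy on $q\theta$}, for a positive integer $q$, means to multiply all its multiples by $q$. It then estimates $q\theta\in\T$.

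A policy sends the codeword $(t_i\theta+\beta_i)_{i\le N}$ through the channel $W$. If $\theta$ is uniform, every symbol of this codeword is uniform, whatever the design. The relevant quantity is therefore the mutual information $C$ of $W$ under a uniform input. We compute it in Appendix~\ref{app:random}:
\begin{equation}\label{eq:C}
C=1-\sqrt{1-v^2}+\ln\frac{1+\sqrt{1-v^2}}2,\qquad \kappa:=\frac{\ln2}{C}.
\end{equation}

\subsection{Costs and Error Criteria}
The cost $T$ is the largest value of $\sum_it_i$ over the policy's random choices. Decoding time is counted on a random-access machine with words of logarithmic length. For statements about time we take $v$ to be rational.

Let $N^*(m,\delta)$ be the least $N$ for which some policy satisfies $\Pr(\|\hat\theta-\theta\|>2^{-m})\le\delta$ for every $\theta$. The RMSE of a policy is $\sup_\theta(\E\|\hat\theta-\theta\|^2)^{1/2}$. We handle both criteria through one tail condition, with a parameter $\rho\ge0$:
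\begin{equation}\label{eq:tail}
\Pr\big(\|\hat\theta-\theta\|>z2^{-m}\big)\le\delta z^{-\rho}\qquad\text{for all }z\ge1\text{ and all }\theta\in\T .
\end{equation}
The case $\rho=0$ is the confidence criterion. Any fixed $\rho>2$ gives RMSE $O(2^{-m})$.

\section{Review of Two Non-Adaptive Policies and Their Limits}\label{sec:review}

\subsection{Dyadic Repetition Policy}
The policies of~\cite{kitaev,higgins,kly,bg} estimate each of $\theta,2\theta,4\theta,\dots$ to constant accuracy by repetition. They join the estimates by the following \emph{refinement} step. Suppose that $\|\tilde\theta-\theta\|\le1/(4q)$ and $\|\hat x-q\theta\|<1/4$. Then $\langle\hat x-q\tilde\theta\rangle=\langle\hat x-q\theta\rangle+q\langle\theta-\tilde\theta\rangle$, and hence
\begin{equation}\label{eq:refine}
\theta':=\tilde\theta+\frac{\langle\hat x-q\tilde\theta\rangle}{q}\quad\text{satisfies}\quad\|\theta'-\theta\|=\frac{\|\hat x-q\theta\|}{q}.
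\end{equation}
The weakness of these policies is that each test protects only a few digits. The next lemma makes this quantitative.

\begin{lem}\label{lem:two}{\it
Let $\Theta$ be uniform on $\T$. For every policy and every $\Delta\in(0,1/2]$,
\[
\Pr\big(\|\hat\theta-\Theta\|\ge\Delta/2\big)\ge4^{-1-D(\Delta)},\qquad D(\Delta):=\E\sum_{i=1}^N\min\{1,\,9\|t_i\Delta\|^2\}.
\]}
\end{lem}

\begin{prop}\label{prop:dyadic}{\it
Let $m\ge3$. A policy with RMSE at most $2^{-m}$ whose multiples are all powers of two has $N\ge(m-2)(m-3)/6$.}
\end{prop}
\begin{IEEEproof}Both statements are proved in Appendix~\ref{app:two}.\end{IEEEproof}

So no choice of offsets, repetition counts or decoder brings robust phase estimation below order $m^2$ tests. Other multiples are needed.

\subsection{Random Block Policy}
The random policy of~\cite{shf} draws multiples and offsets independently and maximizes the likelihood over a grid. We need a sharp analysis of it that holds for every real $\theta$. The following definition collects the properties used later.

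\begin{defn}\label{def:family}
An \emph{$R$-family} is a sequence of policies $\cP_L$, $L\ge L_*$, with constants $c,K_0>0$ such that
\begin{enumerate}
\item $\cP_L$ uses at most $RL$ tests, all with multiples at most $K_02^L$;
\item its output is a dyadic rational in $[0,1)$ with $O(L)$ bits;
\item for every $\theta$, it \emph{fails}, meaning $\|\hat\theta-\theta\|>2^{-L}$, with probability at most $e^{-cL}$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:random}{\it
(a) For fixed $\delta\in(0,1)$, $N^*(L,\delta)\le\kappa L+O(\sqrt L)$. (b) For every $R>\kappa$ there is an $R$-family with decoding time $2^{O(L)}$.}
\end{lem}
\begin{IEEEproof}Appendix~\ref{app:random}.\end{IEEEproof}

\begin{thm}[Shannon limit]\label{thm:limit}{\it
For fixed $v\in(0,1]$ and fixed $\delta\in(0,1)$,
\[
N^*(m,\delta)=\kappa m+O(\sqrt m).
\]
The lower bound holds even if the failure probability is only averaged over a uniform phase.}
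\end{thm}
\begin{IEEEproof}Appendix~\ref{app:limit}.\end{IEEEproof}

The leading constant does not depend on $\delta$, so this is a strong converse. With $(1-\eta)\kappa m$ tests, for fixed $\eta>0$, the probability of success on a uniform phase tends to zero.

\section{Layered Policy Based on Chinese Remainder Coding}\label{sec:new}

The random policy has two defects. Its decoder takes exponential time, and nearly all its tests are long, so $T$ is at least of order $m2^m$. Cutting the digits into blocks of length $O(\log m)$ would make decoding polynomial. The leading block would then fail with probability $m^{-O(1)}$, which is far too large for the RMSE. We first build long blocks that can be decoded quickly, and then arrange blocks of unequal lengths.

Both steps use a \emph{vote}. Given $h$ points of $\T$ and a radius $d$, the vote returns one of the points that has more than $h/2$ of them within distance $2d$, or the first point if there is none. If more than $h/2$ of the points lie within $d$ of some $x$, then such a point exists. It lies within $3d$ of $x$, because two majorities intersect. After sorting, a vote takes $O(h)$ additions and comparisons.

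\subsection{Encoding and Decoding of One Block}\label{sec:block}
Let $(\cP_b)$ be an $R$-family, fix $\alpha\in(0,1/2]$, and let $L$ be large. Set
\begin{equation}\label{eq:params}
b=\lceil\log L\rceil+8,\qquad M=2^{L-b+2},\qquad w=\Big\lceil\frac{\alpha L}b\Big\rceil,\qquad k=\Big\lceil\frac{L+2bw}{b-5}\Big\rceil .
\end{equation}
Take distinct primes $p_1,\dots,p_k\in(2^{b-5},2^{b-4}]$ and write $M=t_ip_i+r_i$ with $0\le r_i<p_i$. The new policy consists of $k+4w$ independent copies of $\cP_b$. It runs $2w$ copies on $\theta$, $2w$ copies on $M\theta$, and one copy on each $t_i\theta$.

The decoder proceeds as follows.
\begin{enumerate}
\item Votes of radius $2^{-b}$ give estimates $\tilde\theta,\tilde f\in[0,1)$ of $\theta$ and $M\theta$.
\item If $\hat x_i$ is the estimate of $t_i\theta$, let $a_i$ be the integer nearest to $p_i\hat x_i+r_i\tilde\theta-\tilde f$.
\item With $\Pi=\prod_ip_i$, find $Z\in\{0,\dots,\Pi-1\}$ such that $Z\equiv a_i\pmod{p_i}$ for all $i$.
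\item Let $\sigma$ be the last continued-fraction convergent of $Z/\Pi$ with denominator at most $2^{bw}$. Put $\hat A=Z-\Pi\sigma$. Output $(\hat A+\tilde f)/M$ modulo one, or $0$ if $\hat A$ is not an integer.
\end{enumerate}

The identity $p_i(t_i\theta)+r_i\theta=M\theta$ explains step 2. Once the first and last few digits of $\theta$ are known, a $b$-digit estimate of $t_i\theta$ reveals the integer part of $M\theta$ modulo $p_i$. Steps 3 and 4 are the error-correcting decoder of~\cite{mandelbaum,grs}. The estimates $\tilde\theta$ and $\tilde f$ enter only the decoder, so the tests remain non-adaptive.

\begin{lem}\label{lem:crt}{\it
Let $R'>R$. If $(\cP_b)$ has decoding time $\tau(b)$, then for small enough $\alpha$ the policies above form an $R'$-family with decoding time $O(L\log L+L\tau(b)/b)$. Consequently, an $R$-family with decoding time $2^{O(L^2)}$ yields an $R'$-family with decoding time $O(L\log L)$.}
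\end{lem}
\begin{IEEEproof}Appendix~\ref{app:crt}.\end{IEEEproof}

\subsection{Unequal Protection of the Layers}
We split the $m$ digits into layers whose lengths double from the least significant end to the most significant end. Each layer is estimated by one or more of the blocks just built. A layer of length $L$ lies about $L$ digits above the target precision. If it fails, the error grows by a factor of at most $4^L$, but this has probability exponentially small in $L$. The same layer uses multiples smaller than $2^m$ by a factor exponential in $L$. Thus the long layers hold almost all the tests and contribute little to $T$.

\begin{thm}\label{thm:main}{\it
Fix $v\in(0,1]$ and $\eta>0$. There is a constant $K$ such that for all $m\ge1$, $\delta\in(0,1/2]$ and $\rho\ge0$, some non-adaptive policy satisfies~\eqref{eq:tail} with
\begin{equation}\label{eq:main}
N\le(1+\eta)\kappa m+K\Big(\rho m+\ln\frac1\delta\Big),\qquad T\le K\Big(\rho+\ln\frac1\delta\Big)2^m .
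\end{equation}
Its decoding time is $O(\bar N\log\bar N)$, where $\bar N=2+(1+\rho)m+\ln(1/\delta)$.}
\end{thm}
\begin{IEEEproof}Appendix~\ref{app:main}.\end{IEEEproof}

By Theorem~\ref{thm:limit}, the constant $\kappa$ in~\eqref{eq:main} cannot be lowered. The other terms are also necessary, up to constant factors.

\begin{prop}\label{prop:tight}{\it
Let $m\ge4$ and $\delta\le1/8$. Every policy that satisfies~\eqref{eq:tail} has $N=\Omega(\rho m+\ln(1/\delta))$ and $T=\Omega((\rho+\ln(1/\delta))2^m)$.}
\end{prop}
\begin{IEEEproof}Appendix~\ref{app:two}.\end{IEEEproof}

For $\rho=0$, this bound on $T$ is known to hold for all quantum algorithms~\cite{mande}. We next specialize to the RMSE.

\begin{cor}\label{cor:rmse}{\it
RMSE at most $2^{-m}$ is attained non-adaptively with $N=O(m)$, $T=O(2^m)$ and decoding time $O(m\log m)$. The orders of $N$ and $T$ are optimal.}
\end{cor}
\begin{IEEEproof}Appendix~\ref{app:main}.\end{IEEEproof}

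\subsection{A Deterministic Policy for Unknown Noise}\label{sec:robust}
The repetition policy is deterministic, uses two offsets, and tolerates unknown preparation and measurement errors~\cite{kly}. These features can be kept. Call the outcomes \emph{$a$-biased} if, conditionally on all earlier outcomes, the probability that $Y_i=1$ is within $a$ of $\frac12(1+\cos2\pi(t_i\theta+\beta_i))$.

\begin{thm}\label{thm:robust}{\it
Fix $a<\sqrt6/8$. For all $m\ge1$, $\delta\in(0,1/2]$ and $\rho\ge0$, there is a deterministic non-adaptive policy with offsets in $\{0,-1/4\}$ that satisfies~\eqref{eq:tail} for all $a$-biased outcomes. It has $N=O(\bar N)$, $T=O((\rho+\ln(1/\delta))2^m)$, and decoding time $O(\bar N\log\bar N)$.}
\end{thm}
\begin{IEEEproof}Appendix~\ref{app:robust}.\end{IEEEproof}

The constant $\sqrt6/8$ is the same tolerance that appears in the analysis of the repetition policy in~\cite{bg}.

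\section{Comparison of the Policies}\label{sec:compare}
Table~\ref{tab} collects the guarantees for ideal tests. At fixed confidence, the layered policy has the test count of the random policy, up to a factor $1+\eta$, and the decoding time of the fast policy. Under the RMSE criterion it keeps the Heisenberg scaling of graded repetition. As a function of the number of tests, its RMSE is $e^{-\Omega(N)}$, while that of graded repetition is $e^{-\Theta(\sqrt N)}$. These comparisons are asymptotic, and we have not optimized the constant $K$.

\begin{table}[h]
\caption{Policies for precision $2^{-m}$ with ideal tests. Only the first is adaptive.}\label{tab}
\centering
\begin{tabular}{|l|l|l|l|l|}
\hline
{\bf Policy}&{\bf Criterion}&{\bf Tests $N$}&{\bf Uses $T$}&{\bf Decoding}\\\hline
Adaptive offsets~\cite{berg}&fixed $\delta$&$m+O(1)$&$O(2^m)$&polynomial\\\hline
Equal repetition~\cite{kitaev}&fixed $\delta$&$O(m\log m)$&$O(2^m\log m)$&polynomial\\\hline
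Random~\cite{shf}&fixed $\delta$&$O(m)$&$O(m2^m)$&exponential\\\hline
Fast~\cite{shf}&fixed $\delta$&$O(m\log^*m)$&--&$O(m\log m)$\\\hline
Layered (Theorem~\ref{thm:main})&fixed $\delta$&$(1+\eta)\kappa m+O(1)$&$O(2^m)$&$O(m\log m)$\\\hline
Graded repetition~\cite{higgins,kly,bg}&RMSE&$\Theta(m^2)$&$O(2^m)$&polynomial\\\hline
Layered (Corollary~\ref{cor:rmse})&RMSE&$O(m)$&$O(2^m)$&$O(m\log m)$\\\hline
\end{tabular}
\end{table}

\section{Future Directions}\label{sec:future}
We have found the optimal number of non-adaptive Hadamard tests per digit and shown that it is compatible with Heisenberg scaling and fast decoding. Two constants remain unknown. First, under the RMSE criterion we have determined the order of $N$ but not its leading constant. Second, our policies near the Shannon limit use random offsets. Theorem~\ref{thm:robust} removes the randomness at the price of a constant factor, and we do not know whether a deterministic list can reach $\kappa$ for every $\theta$. It would also be useful to have a version for amplitude estimation without controlled operations, where no offset is available.

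\appendices

\section{Proofs of Lemma~\ref{lem:two} and Propositions~\ref{prop:dyadic} and~\ref{prop:tight}: Two-Point Lower Bounds}\label{app:two}

\emph{Lemma~\ref{lem:two}.} First fix the policy's random choices. Let $P_\theta$ be the law of the outcomes and let $p(\theta)=P_\theta(\|\hat\theta-\theta\|\ge\Delta/2)$. Every estimate is at distance at least $\Delta/2$ from $\theta$ or from $\theta+\Delta$. With the Cauchy--Schwarz inequality this gives
\begin{equation}\label{eq:lecam}
p(\theta)+p(\theta+\Delta)\ge\sum_{\mathbf y}\min\{P_\theta(\mathbf y),P_{\theta+\Delta}(\mathbf y)\}\ge\frac12\prod_{i=1}^N\Gamma(t_i\theta+\beta_i,\,t_i\Delta)^2,
\end{equation}
where $\Gamma(x,d)=\sum_y\sqrt{W(y|x)W(y|x+d)}$.

A test of visibility $v$ is an ideal test followed by a random sign flip, and the flip cannot decrease $\Gamma$. Hence
\[
\Gamma(x,d)\ge|\cos\pi x\cos\pi(x+d)|+|\sin\pi x\sin\pi(x+d)|=\max\{|\cos\pi d|,\,|\cos\pi(2x+d)|\}.
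\]
The second entry gives $\int_0^1\ln\Gamma(x,d)\,dx\ge-\ln2$. The function $-\ln(\cos\pi d)/d^2$ increases on $(0,1/2)$ and equals $9\ln2$ at $d=1/3$. So for $\|d\|\le1/3$ the first entry gives $\ln\Gamma(x,d)\ge-9\|d\|^2\ln2$. Together,
\[
\int_0^1\ln\Gamma(x,d)\,dx\ge-\min\{1,9\|d\|^2\}\ln2 .
\]
Now average~\eqref{eq:lecam} over $\Theta$ and over the policy's random choices. Each $t_i\Theta+\beta_i$ is uniform, so Jensen's inequality gives $2\Pr(\|\hat\theta-\Theta\|\ge\Delta/2)\ge\frac12\,4^{-D(\Delta)}$.

\emph{Proposition~\ref{prop:dyadic}.} Take $\Delta=2^{-k}$. Lemma~\ref{lem:two} gives $4^{-m}\ge4^{-k-1}\,4^{-1-D(2^{-k})}$, that is, $D(2^{-k})\ge m-k-2$. A test with $t=2^j$ contributes nothing to $D(2^{-k})$ when $k\le j$, and at most $9\cdot4^{j-k}$ when $k>j$. Its total contribution over all $k$ is at most $3$. Summing over $k=1,\dots,m-2$ gives $3N\ge(m-2)(m-3)/2$.

\emph{Proposition~\ref{prop:tight}.} We have $D(\Delta)\le N$. Since $\min\{1,9d^2\}\le3d$ for $d\ge0$, we also have $D(\Delta)\le3\Delta T$. Compare Lemma~\ref{lem:two} with~\eqref{eq:tail}, first for $(\Delta,z)=(1/2,2^{m-3})$ and then for $(\Delta,z)=(5\cdot2^{-m},2)$. This yields
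\[
2+2N\ge\log\frac1\delta+\rho(m-3),\qquad 2+30\,T2^{-m}\ge\log\frac1\delta+\rho .
\]
The claims follow because $m\ge4$ and $\log(1/\delta)\ge3$.

\section{Proof of Lemma~\ref{lem:random}: The Random Block Policy}\label{app:random}

We begin with the channel. For an input $x$ and output $Y$, put $\imath=\ln(2W(Y|x))$ and $g(x)=\E[\imath\,|\,x]$. Then $g(x)=f(v\cos2\pi x)$, where
\[
f(z)=\tfrac12\big[(1+z)\ln(1+z)+(1-z)\ln(1-z)\big].
\]
A uniform input gives a uniform output, so
\[
C=\int_0^1g(x)\,dx=\int_0^1(1+v\cos2\pi x)\ln(1+v\cos2\pi x)\,dx .
\]
Let $s=\sqrt{1-v^2}$ and $r=(1-s)/v$. Then $1+v\cos u=\frac{1+s}2|1+re^{iu}|^2$, and $\ln|1+re^{iu}|^2=2\sum_{k\ge1}(-1)^{k+1}r^k\cos(ku)/k$ in $L^2$. Thus $C=\ln\frac{1+s}2+vr$, which is~\eqref{eq:C}.

We will also use
\begin{equation}\label{eq:facts}
g\text{ is $2\pi$-Lipschitz},\qquad \E[\imath^2\,|\,x]\le1,\qquad \E[e^{-\imath}\,|\,x]\le1 .
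\end{equation}
The first holds because $|f'(z)|=\operatorname{artanh}|z|\le(1-z^2)^{-1/2}$ and $v^2\sin^2u\le1-v^2\cos^2u$. The second holds because $p\ln^2(2p)<1/2$ on $(0,1]$. The third is immediate.

Next we bound the failure probability by Shannon's threshold argument~\cite{shannon}. Take positive integers $n,B$, a power of two $G\ge2^L$, and a number $\gamma\ge1$. Draw $n$ independent tests, with $t_i$ uniform on $\{1,\dots,B\}$ and $\beta_i$ independently uniform on $\T$. On the grid $\cG=\{0,1/G,\dots,(G-1)/G\}$ let
\[
\Lambda(\theta')=\prod_{i=1}^n2W(Y_i|t_i\theta'+\beta_i).
\]
The decoder outputs a grid point at which $\Lambda$ is within $1$ of its maximum over $\cG$. Since $\Lambda\le2^n$, arithmetic with $O(n+\log(BG))$ bits suffices. We claim that for every $\theta$,
\begin{equation}\label{eq:oneshot}
\Pr(\|\hat\theta-\theta\|>2^{-L})\le\frac{\pi nB}{2G}+\Pr\Big(\sum_{i=1}^n\imath_i<\gamma\Big)+2G\exp\Big(\frac{n2^L}{2B}-\gamma\Big),
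\end{equation}
where the $\imath_i$ are independent copies of $\imath$ under a uniform input.

Let $\theta_0$ be a grid point nearest to $\theta$. Since $|\partial_xW|\le\pi$, replacing $\theta$ by $\theta_0$ changes the law of the outcomes by at most $\pi nB/(2G)$ in total variation. So suppose that the outcomes are generated by $\theta_0$. Then $\ln\Lambda(\theta_0)$ has the law of $\sum_i\imath_i$. For a grid point $\theta'$ with $\|\theta'-\theta_0\|\ge2^{-L-1}$, averaging over $Y_i$, $\beta_i$ and $t_i$ gives
\[
\E\big[2W(Y_i|t_i\theta'+\beta_i)\big]=1+\frac{v^2}{2B}\sum_{t=1}^B\cos2\pi t(\theta'-\theta_0)\le1+\frac1{4B\|\theta'-\theta_0\|}\le1+\frac{2^L}{2B}.
\]
By Markov's inequality and a union bound, the last term of~\eqref{eq:oneshot} bounds the probability that some such $\theta'$ has $\Lambda(\theta')\ge e^\gamma/2$. If none does and $\Lambda(\theta_0)\ge e^\gamma$, the output is within $2^{-L-1}$ of $\theta_0$, because $e^\gamma-1\ge e^\gamma/2$. It is then within $2^{-L}$ of $\theta$. This proves~\eqref{eq:oneshot}.

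For (a), take $B=n2^L$, let $G$ be the least power of two that is at least $6nB/\delta$, and take $\gamma=\ln(12G/\delta)$. The first and last terms of~\eqref{eq:oneshot} are each below $\delta/3$. By~\eqref{eq:facts} and Chebyshev's inequality, the middle term is at most $\delta/3$ when $nC-\gamma\ge\sqrt{3n/\delta}$. Since $\gamma=L\ln2+O(\log n)$, some $n=\kappa L+O(\sqrt L)$ meets this condition.

For (b), let $\xi=(RC-\ln2)/5>0$ and take
\[
n=\lfloor RL\rfloor,\qquad B=\lceil R/(2\xi)\rceil2^L,\qquad G=2^{L+\lceil\xi L\rceil},\qquad\gamma=L\ln2+3\xi L .
\]
The first term of~\eqref{eq:oneshot} is $O(L2^{-\xi L})$ and the last is $O(e^{-\xi L})$. For large $L$ we have $nC-\gamma\ge\xi L$. By~\eqref{eq:facts} and $\imath\le\ln2$, the moment generating function of $\imath$ is finite near zero. The Chernoff bound therefore makes the middle term $e^{-\Omega(L)}$. The decoder examines $G=2^{O(L)}$ points.

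\section{Proof of Theorem~\ref{thm:limit}: The Strong Converse}\label{app:limit}

The upper bound is Lemma~\ref{lem:random}(a). For the lower bound we use Wolfowitz's second-moment method~\cite{wolfowitz}. The additional point is to control how the information in a codeword varies with the phase.

Let $\Theta$ be uniform and fix the policy's random choices. Each outcome string is decoded successfully on a set of phases of measure at most $2^{1-m}$. Hence, for any distribution $Q$ on $\{\pm1\}^N$ and any $\gamma$,
\begin{equation}\label{eq:meta}
\Pr(\|\hat\theta-\Theta\|\le2^{-m})\le\Pr\big(P_\Theta(\mathbf Y)>e^\gamma Q(\mathbf Y)\big)+2^{1-m}e^\gamma .
\end{equation}
Choose $n_0$ such that $2n+1\le e^{nC}$ for all $n>n_0$. Group the tests into classes with equal multiples. Call a class \emph{heavy} if it has more than $n_0$ tests, and \emph{light} otherwise. We take $Q$ to be a product over the classes.

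For a heavy class of $n$ tests, the likelihood $F_{\mathbf y}(x)=\prod_iW(y_i|x+\beta_i)$ is a nonnegative trigonometric polynomial of degree at most $n$ in $x=t\theta$. Give this class the distribution $\mathbf y\mapsto\int_0^1F_{\mathbf y}$. Every Fourier coefficient of a nonnegative function is bounded in modulus by its mean. So the likelihood ratio of the class is at most $2n+1\le e^{nC}$.

Give the $N'$ light tests the uniform distribution. Their log-likelihood ratio is $S=\sum_i\ln(2W(Y_i|t_i\Theta+\beta_i))$, where from now on $i$ runs over the light tests. We have $\E S=N'C$ and, by~\eqref{eq:facts}, $\Var(S|\Theta)\le N$. It remains to bound the variance of $\E[S|\Theta]=\sum_ig(t_i\Theta+\beta_i)$.

By~\eqref{eq:facts} and Parseval's identity, $\sum_kk^2|\hat g(k)|^2\le1$. Cauchy--Schwarz then gives $\sum_{k\ne0}|\hat g(k)|\le\pi/\sqrt3<2$. For $k\neq0$, characters with different multiples are orthogonal, so
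\[
\E\Big|\sum_ie^{2\pi\mathrm ik(t_i\Theta+\beta_i)}\Big|^2\le\sum_{\text{light classes}}(\text{class size})^2\le n_0N .
\]
The triangle inequality in $L^2$ gives $\Var(\E[S|\Theta])\le4n_0N$. Thus $\Var(S)\le(4n_0+1)N$.

Take $\gamma=NC+\sqrt{2(4n_0+1)N/(1-\delta)}$. Since $P_\Theta(\mathbf Y)/Q(\mathbf Y)\le e^{(N-N')C+S}$, Chebyshev's inequality bounds the first term on the right of~\eqref{eq:meta} by $(1-\delta)/2$. This bound does not depend on the policy's random choices, so it survives averaging over them. Success probability $1-\delta$ therefore requires $\gamma\ge m\ln2+\ln\frac{1-\delta}4$. It follows that $N\ge\kappa m-O(\sqrt m)$.

\section{Proof of Lemma~\ref{lem:crt}: Fast Decoding of a Long Block}\label{app:crt}

Choose $\alpha\le1/2$ with $(1+7\alpha)R\le R'$. By~\eqref{eq:params}, $(k+4w)b=(1+6\alpha+o(1))L$, so for large $L$ there are at most $R'L$ tests. Also $k\le3L/b$. Since $2^{b-5}\ge8L$, the prime number theorem gives at least $(8-o(1))L/b$ primes in the required interval. For large $L$ we have $1\le t_i\le M$, so every multiple is at most $MK_02^b=4K_02^L$.

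The probability that at least $w$ of the copies fail is at most
\begin{equation}\label{eq:union}
2^{k+4w}e^{-cbw}\le e^{-c\alpha L+o(L)} .
\end{equation}
Suppose that fewer than $w$ copies fail. We show that the output is within $2^{-L}$ of $\theta$.

Both votes are accurate to $3\cdot2^{-b}$. Represent $\theta$ by the real number with $|\theta-\tilde\theta|\le3\cdot2^{-b}$. There is an integer $A$ with
\[
|M\theta-\tilde f-A|\le3\cdot2^{-b},\qquad|A|\le2M .
\]
If the copy run on $t_i\theta$ does not fail, then $\hat x_i=t_i\theta+e_i+n_i$ with $|e_i|\le2^{-b}$ and $n_i\in\mathbb Z$. Therefore
\[
p_i\hat x_i+r_i\tilde\theta-\tilde f=A+p_in_i+\big[(M\theta-\tilde f-A)+p_ie_i+r_i(\tilde\theta-\theta)\big].
\]
The bracket has absolute value at most $3\cdot2^{-b}+\frac1{16}+\frac3{16}<\frac12$. So $a_i\equiv A\pmod{p_i}$.

Let $F$ be the product of the primes for which this congruence is false, and put $V=2^{bw}$. Then $F\le V$, and $\Pi/F$ divides $Z-A$. Write $Z-A=j\Pi/F$. Since $\Pi>2^{(b-5)k}\ge2^LV^2\ge4MV^2$,
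\[
\Big|\frac Z\Pi-\frac jF\Big|=\frac{|A|}\Pi<\frac1{2V^2}.
\]
Legendre's theorem~\cite[Thm.~184]{hw} states that a reduced fraction with denominator $q$, at distance less than $1/(2q^2)$ from a number, is one of its convergents. So $j/F$, in lowest terms, is a convergent of $Z/\Pi$. Later convergents are closer, so $\sigma$ is also at distance less than $1/(2V^2)$. Distinct fractions with denominators at most $V$ differ by at least $1/V^2$, and hence $\sigma=j/F$. Thus $\hat A=A$, and the error is at most $3\cdot2^{-b}/M<2^{-L}$.

For the running time we use three known facts about $n$-bit integers.
\begin{itemize}
\item Multiplication takes $\mathsf M(n)=O(n)$ steps on a random-access machine~\cite{schonhage80}.
\item Chinese remaindering takes $O(\mathsf M(n)\log n)$ steps when the product of the moduli has $n$ bits~\cite[Ch.~10]{gg}.
\item The continued fraction of a ratio of $n$-bit integers is found in $O(\mathsf M(n)\log n)$ steps~\cite{schonhage71}.
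\end{itemize}
The convergent $\sigma$ is found within the same bound, by building the product tree of the $2\times2$ matrices of partial quotients and descending it. Here $n=O(L)$. Sieving for the primes, computing the $r_i$ by modular exponentiation, and steps 1 and 2 take $O(L\log L)$ further steps. Decoding the copies takes $O(L\tau(b)/b)$ steps.

For the last claim, apply the construction three times, through rates between $R$ and $R'$. Starting from $2^{O(L^2)}$, the successive decoding times are
\[
2^{O(\log^2L)},\qquad L\,2^{O((\log\log L)^2)},\qquad O(L\log L)+L\,2^{O((\log\log\log L)^2)}=O(L\log L).
\]

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:rmse}: Assembling the Layers}\label{app:main}

Let $(\cP_L)$ be any $R$-family with decoding time $O(L\log L)$, and let $R'>R$. We prove the theorem with $R'$ in place of $(1+\eta)\kappa$. This suffices, because Lemmas~\ref{lem:random} and~\ref{lem:crt} supply such a family for every $R>\kappa$.

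Fix $R_1\in(R,R')$. Enlarge $L_*\ge2$ so that $R(L+4)\le R_1L$ and $e^{cL/4}\ge2$ for all $L\ge L_*$. We may assume $m\ge L_*$, since raising $m$ to $L_*$ only changes $K$.

\emph{The layers.} Put $\lambda=\ln(1/\delta)\ge\ln2$ and
\[
H=\min\big\{m,\ \max\{L_*,\lceil\lambda/(1+\rho)\rceil\}\big\}.
\]
Then $H=O(\lambda)$ and $(1+\rho)H=O(\lambda+\rho)$. Let $J\ge0$ be the largest integer with $(2^{J+1}-1)H\le m$. Set $s_j=(2^j-1)H$ for $0\le j\le J$, and $s_{J+1}=m$. For $0\le j\le J$ define
\[
L_j=s_{j+1}-s_j,\qquad q_j=2^{m-s_{j+1}},\qquad u_j=\lambda+j+1+2\rho L_j,\qquad h_j=\Big\lceil\frac{4u_j}{cL_j}\Big\rceil .
\]
We have $2^jH\le L_j<3\cdot2^jH$. Hence $s_{j+1}\le2L_j$ for all $j$, and $L_j\le6s_j$ for $j\ge1$.

Layer $j$ runs $h_j$ copies of $\cP_{L_j+4}$ on $q_j\theta$. A vote of radius $2^{-L_j-4}$ gives an estimate $\hat x_j$. Call the layer \emph{good} if $\|\hat x_j-q_j\theta\|<2^{-L_j}/4$, and \emph{bad} otherwise. It is good unless at least half of its copies fail, so
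\begin{equation}\label{eq:bad}
\Pr(\text{layer $j$ is bad})\le2^{h_j}e^{-cL_jh_j/2}\le e^{-cL_jh_j/4}\le e^{-u_j}.
\end{equation}
The decoder sets $\hat\theta_J=\hat x_J$ and, for $j=J-1,\dots,0$,
\[
\hat\theta_j=\hat\theta_{j+1}+\langle\hat x_j-q_j\hat\theta_{j+1}\rangle/q_j .
\]
It outputs $\hat\theta=\hat\theta_0$.

\emph{The error.} Note that $q_J=1$ and $q_{j-1}=2^{L_j}q_j$. By~\eqref{eq:refine} and induction, if layers $J,\dots,j$ are good, then $\|\hat\theta_j-\theta\|<2^{s_j-m}/4$. In particular the error is below $2^{-m}$ when all layers are good.

Otherwise let $j$ be the largest index of a bad layer. The update at layer $i$ moves the estimate by at most $1/(2q_i)$, and $q_{i-1}\ge4q_i$. So for $j<J$,
\[
\|\hat\theta-\theta\|\le\frac1{4q_j}+\sum_{i\le j}\frac1{2q_i}<\frac1{q_j}\le4^{L_j}2^{-m}.
\]
The final bound also holds for $j=J$, because $q_J=1$. An error above $z2^{-m}$, with $z\ge1$, therefore requires a bad layer with $4^{L_j}>z$. By~\eqref{eq:bad}, this has probability at most
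\[
\sum_{j:\,4^{L_j}>z}\delta\,e^{-j-1}e^{-2\rho L_j}\le\delta z^{-\rho},
\]
which is~\eqref{eq:tail}.

\emph{The number of tests.} Layer $j$ uses $N_j\le R_1h_jL_j\le R_1(L_j+4u_j/c)$ tests. If $J\ge1$, then $H<m$, so $\lambda\le(1+\rho)H$. In all cases it follows that $J\lambda\le JH+\rho m$, and therefore
\[
\sum_{j=0}^Ju_j\le\lambda+3\rho m+(J+2)^2H .
\]
For every $\xi>0$ there is a constant $K_\xi$ with $(J+2)^2\le\xi2^J+K_\xi$ for all $J$. Since $2^JH\le m$, the last term is at most $\xi m+O(\lambda)$. Choose $\xi$ with $R_1(1+4\xi/c)\le R'$. Then $N\le R'm+O(\rho m+\lambda)$.

\emph{The uses of $U$.} The multiples in layer $j$ are at most $q_jK_02^{L_j+4}=16K_02^{m-s_j}$. Since $L_0<3H$, we have $N_0=O(\lambda+\rho)$. For $j\ge1$ we have $N_j=O(\lambda+(1+\rho)s_j)$, and these $s_j$ are distinct positive integers. Thus
\[
T\le16K_02^m\sum_jN_j2^{-s_j}=O((\lambda+\rho)2^m).
\]

\emph{The decoding time.} Layer $j$ takes $O(h_jL_j\log(h_jL_j))$ steps, including its vote, and $\sum_jh_jL_j=O(\bar N)$. There are $O(\log m)$ updates, each taking $O(m)$ steps. This proves Theorem~\ref{thm:main}.

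For Corollary~\ref{cor:rmse}, apply the theorem with $m+1$ digits, $\delta=1/2$ and $\rho=3$. Then
\[
\E\|\hat\theta-\theta\|^2\le4^{-m-1}\Big(1+\int_1^\infty2z\cdot\tfrac12z^{-3}\,dz\Big)<4^{-m}.
\]
Conversely, RMSE at most $2^{-m}$ implies $\Pr(\|\hat\theta-\theta\|>2^{-(m-2)})\le1/16$ by Markov's inequality. Theorem~\ref{thm:limit} and Proposition~\ref{prop:tight} then give $N=\Omega(m)$ and $T=\Omega(2^m)$.

\section{Proof of Theorem~\ref{thm:robust}: Unknown Bias}\label{app:robust}

The constructions in Appendices~\ref{app:crt} and~\ref{app:main} add no randomness and no new offsets. They use independence only in~\eqref{eq:union} and~\eqref{eq:bad}, to multiply the failure bounds of different copies. List the copies one after another. Conditionally on the past, the outcomes within each copy are again $a$-biased, so the bounds still multiply. It therefore suffices to give a deterministic $R$-family for $a$-biased outcomes, for some constant $R$, that can be found and decoded in time $2^{O(L^2)}$.

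We start with the constant-accuracy estimate of~\cite{kly,bg}. Choose $\nu>0$ with $\sqrt2(2a+\nu)<\sqrt3/2$. For a multiple $t$, make $h$ tests with offset $0$ and $h$ tests with offset $-1/4$. By the Azuma--Hoeffding inequality, except with conditional probability $p=4e^{-h\nu^2/2}$, the two sample means are within $2a+\nu$ of $\cos2\pi t\theta$ and $\sin2\pi t\theta$. The angle of the point they define then differs from $2\pi t\theta$ by at most $\arcsin(\sqrt2(2a+\nu))<\pi/3$. After rounding to a fixed number of bits we obtain an estimate $\hat x$ with
\begin{equation}\label{eq:coarse}
\|\hat x-t\theta\|\le\tfrac16-2\zeta ,
\end{equation}
where $\zeta$ is a power of $1/2$ that does not depend on $h$. Fix $h$ so large that $2p^{\zeta/8}\le1/e$.

Let $B=2^{L+2}$, and let $\cG$ be the grid with $G=B/\zeta$ points. Say that $t$ \emph{separates} $\Delta$ if $\|t\Delta\|\ge1/3-\zeta$. Consider $\Delta\in\cG$ with $\|\Delta\|\ge2^{-L-1}$. The least power of two $t_0$ with $t_0\|\Delta\|\ge1/3$ satisfies $t_0\le2^{L+1}$ and $\|t_0\Delta\|\ge1/3$. Divide $\T$ into $1/\zeta$ equal arcs. Some arc contains $t\Delta$ for at least $\zeta2^{L+1}$ integers $t\in[0,2^{L+1})$. Subtracting the smallest of them gives as many integers $t'\in[0,2^{L+1})$ with $\|t'\Delta\|\le\zeta$. Each $t_0+t'$ separates $\Delta$. So at least a fraction $\zeta/2$ of $\{1,\dots,B\}$ separates $\Delta$.

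By Hoeffding's inequality and a union bound over $\cG$, there is a list $t_1,\dots,t_n\le B$, with $L\le n=O(L)$, in which at least $\zeta n/4$ entries separate each such $\Delta$. Exhaustive search finds one in time $2^{O(L^2)}$.

The policy forms the estimate $\hat x_i$ for each $t_i$. A grid point $\theta'$ \emph{disagrees} at $i$ if $\|\hat x_i-t_i\theta'\|>1/6-\zeta$. The decoder outputs a grid point with the fewest disagreements.

Except with probability $2^np^{\zeta n/8}\le e^{-L}$, inequality~\eqref{eq:coarse} is false for fewer than $\zeta n/8$ indices. Assume this, and let $\theta_0$ be a grid point nearest to $\theta$. Since $\|t_i(\theta-\theta_0)\|\le\zeta/2$, the point $\theta_0$ has fewer than $\zeta n/8$ disagreements. If $t_i$ separates $\theta'-\theta_0$, then at least one of $\theta'$ and $\theta_0$ disagrees at $i$. So every grid point with $\|\theta'-\theta_0\|\ge2^{-L-1}$ has more than $\zeta n/8$ disagreements. The output is therefore within $2^{-L}$ of $\theta$. The policy uses $2hn=O(L)$ tests with multiples at most $4\cdot2^L$, as required.

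\end{document}
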